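\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F_q}
\newcommand{\K}{\mathbb K}
\newcommand{\ci}{\mathcal C^I}
\newcommand{\cf}{\mathcal C^F}
\newcommand{\ki}{k^I}
\newcommand{\bx}{\mathbf x}
\newcommand{\bh}{\mathbf h}
\newcommand{\RLP}{R_{\mathrm{LP}}}

\begin{document}
\title{Exact Conversion Bandwidth for MDS Convertible Codes in the Split Regime: Prescribed Subpacketization and Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system protected by an erasure code may need to change the code parameters as its devices age. Convertible codes, introduced by Maturana and Rashmi, are designed to make this change cheap. In the split regime, one codeword of an $[n^I,k^I]$ MDS array code with $r^I$ parities becomes several codewords of an $[n^F,k^F]$ MDS array code with $r^F$ parities. For $r^F<k^F<r^I$, Wang and Hu recently proved a lower bound on the bandwidth of this conversion. They attained it for suitably divisible subpacketizations $\ell$, over fields that grow with $\ell$. They asked for the exact optimum at a prescribed $\ell$, and for fields of size linear in the code length.

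In this work, we answer both questions. We determine the minimum bandwidth for every $\ell$, with a lower bound that holds for arbitrary codes and conversion procedures. The minimum is attained over every sufficiently large field. For $r^F<k^F<r^I$, it is attained over every field of size $q\ge n^I$ once $\ell$ exceeds a polynomial in $n^I$. If also $r^I\ne k^I$, it is attained over every field, including $\mathbb F_2$, for all large $\ell$, and this exception cannot be removed. At the subpacketizations used by Wang and Hu, every field with $q\ge n^I$ suffices.
\end{abstract}

\section{Introduction}

Distributed storage systems guard against the loss of devices by storing $k$ data symbols as $n$ coded symbols on different nodes. The right choice of $n$ and $k$ depends on how reliable the devices are. Kadekodi \emph{et al.}~\cite{KRG} observed that much space is saved if this choice follows the failure rate over time. Re-encoding all data is expensive, so Maturana and Rashmi~\cite{MR22} proposed \emph{convertible codes}, in which an initial code and a final code are designed together with a cheap conversion between them. We study the case in which both codes are MDS.

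A conversion in the \emph{merge regime} joins several codewords into one, and a conversion in the \emph{split regime} divides one codeword into several. The cost is measured either by the number of nodes accessed or by the amount of data transferred. For the first measure, the \emph{access cost}, the optimum for linear MDS codes was found in~\cite{MR22,MMR}.

For the second measure, the \emph{bandwidth cost}, the merge regime was solved in~\cite{MR23}. In the split regime, Maturana and Rashmi~\cite{MRsplit} gave constructions and an information-flow bound. Wang and Hu~\cite{WH1} and Singhvi \emph{et al.}~\cite{SCR} proved bounds that are tight when $r^F\ge k^F$ or $r^I\le k^F$, the latter without assuming linearity. Shi and Fang~\cite{SF} obtained analogous results for locally repairable codes, and Ge \emph{et al.}~\cite{GGCTK} gave lower bounds in terms of the ranks and generalized Hamming weights of a given pair of linear codes.

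The closest work is that of Wang and Hu~\cite{WH2} on the range $r^F<k^F<r^I$. They bound the read bandwidth of stable linear conversions by the value $\RLP(\ell)$ of a linear program. They attain this value in three cases, each under a divisibility condition on the subpacketization $\ell$. Their fields have size $O(n^I\ell)$ in two cases and $(n^I\ell)^{O(1)}$ in the third. They leave two problems open: to find the optimum when $\ell$ is prescribed, and to make the field size linear in the code length.

In this paper, we solve both problems. Our contributions are the following.
\begin{itemize}
\item \textbf{The exact bandwidth at every subpacketization.}
For $r^F<k^F$, every $r^I$ and every $\ell$, Theorem~\ref{thm:lower} gives a lower bound $R^*(\ell)$ as the minimum of an explicit expression over two integers. Theorem~\ref{thm:upper}(i) shows that it is always attained. For $k^F<r^I$, we also determine exactly when $R^*(\ell)=\RLP(\ell)$.

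\item \textbf{Linear field size for the Wang--Hu bound.}
In all three cases of~\cite{WH2}, and at the same subpacketizations, every field with $q\ge n^I$ suffices (Corollary~\ref{cor:linear}).

\item \textbf{The exact bandwidth over small fields.}
For $r^F<k^F<r^I$, the value $R^*(\ell)$ is attained over every field with $q\ge n^I$, for all $\ell$ above a polynomial in $n^I$. If $r^I\ne k^I$, it is attained for all but finitely many pairs $(q,\ell)$. These are parts (ii) and (iii) of Theorem~\ref{thm:upper}. For $r^I=k^I$, stable binary linear codes can miss $R^*(\ell)$ for infinitely many $\ell$ (Proposition~\ref{prop:binary}).
\end{itemize}
Theorem~\ref{thm:upper} is an existence result. We give explicit codes when all unchanged nodes are read equally, under the conditions of Theorem~\ref{thm:explicit}(a),(b). We do not know whether $q\ge n^I$ suffices to attain $R^*(\ell)$ for every small $\ell$.

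Section~\ref{sec:prelim} fixes the model and recalls the results we use. Section~\ref{sec:bounds} proves the lower bound, and Section~\ref{sec:constr} constructs codes attaining it. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $[a]=\{0,\dots,a-1\}$ and $a^+=\max\{a,0\}$. An $[n,k,\ell]$ \emph{MDS array code} over an alphabet $\Sigma$ of size $q\ge2$ is a set of $q^{k\ell}$ words of $(\Sigma^\ell)^n$, each determined by any $k$ of its $n$ symbols. The letters of a symbol are its \emph{subsymbols}. For $1\le v\le\ell$, the $v$-th subsymbols of all nodes form \emph{layer} $v$.

\begin{definition}[Split conversion~\cite{MR22,MRsplit}]
Let $\ki=\lambda k^F$ with $\lambda\ge2$. An MDS convertible code consists of an $[n^I,\ki,\ell]$ MDS array code $\ci$, an $[n^F,k^F,\ell]$ MDS array code $\cf$, and a procedure that turns $\ci(\mathbf m_0,\dots,\mathbf m_{\lambda-1})$ into $\cf(\mathbf m_0),\dots,\cf(\mathbf m_{\lambda-1})$. Some initial symbols are \emph{unchanged}, and each of these occupies one position of one final codeword. The other initial symbols are \emph{retired}, and the other final symbols are \emph{new}. Initial node $i$ sends $d_i\le\ell$ letters that depend on its symbol, and the new symbols are computed from these letters.
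\end{definition}

The read bandwidth is $R=\sum_i d_i$. The write bandwidth $W$ is $\ell$ times the number of new symbols. We abbreviate
\[
n=n^I,\qquad k=k^F,\qquad r=r^F=n^F-k^F,\qquad \rho=r^I=n^I-\ki .
\]
We assume $\rho\ge1$ and $1\le r<k$, since a stable conversion must read $\ki\ell$ subsymbols when $r\ge k$~\cite{WH1,SCR}. In particular $n^F<n$.

Any $k+1$ initial symbols take all possible values, so a final codeword has at most $k$ unchanged symbols. The code is \emph{stable} if each has exactly $k$, and then $W=\lambda r\ell$. Our lower bound allows arbitrary functions and does not assume stability. Our constructions lie in the narrower model of~\cite{WH2}: they are stable and linear, and they read subsymbols directly.

We divide the initial nodes into the \emph{groups} $G_t=\{tk,\dots,tk+k-1\}$, $t\in[\lambda]$, and the set $P=[n]\setminus[\ki]$ of \emph{parity nodes}. In a stable code, $G_t$ holds the unchanged symbols of the $t$-th final codeword. Put $G_S=\bigcup_{t\in S}G_t$. A \emph{profile} is a vector $d\in\{0,\dots,\ell\}^n$. We write
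\[
u_i=\ell-d_i,\qquad d(A)=\sum_{i\in A}d_i,\qquad u(A)=\sum_{i\in A}u_i,\qquad x=d([\ki]),\qquad y=d(P).
\]
A vector is \emph{uniform} if it is constant on $[\ki]$ and constant on $P$.

For a stable linear code over $\F$, let $U=\bigoplus_iU_i$ be the space of words of $(\F^\ell)^n$ that vanish on all read subsymbols, so that $\dim U_i=u_i$. Let $K\subseteq U$ consist of the words $\bx$ such that, for every $t$, the final codeword with unchanged symbols $\bx_{G_t}$ has all its new symbols zero. We write $U_A$ and $K_A$ for the subspaces of words supported on $A$. Thus $K=\bigoplus_tK_{G_t}\oplus U_P$. The next lemma is the kernel form of~\cite[Lemma~2]{WH2}.

\begin{lemma}\label{lem:conv}
The read subsymbols permit a conversion if and only if $\ci\cap U\subseteq K$. The conversion can then be taken linear.
\end{lemma}
\begin{proof}
The read subsymbols and the new symbols are linear functions of the initial codeword. The second function factors through the first exactly when it vanishes on the kernel of the first.
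\end{proof}

Let $\RLP(\ell)$ be the minimum of $x+y$ over real $0\le x\le\ki\ell$ and $0\le y\le\rho\ell$ subject to
\begin{equation}\label{eq:LP}
\frac{\min\{sk,\rho\}+(\lambda-s)r}{\ki}\,x+\frac{(\rho-sk)^+}{\rho}\,y\ge(\lambda-s)r\ell,\qquad s\in[\lambda].
\end{equation}
For $k<\rho$, write $\rho=mk+\delta$ with $1\le\delta\le k$, and put $h=\lambda-m$ and $\Gamma=\rho(mk+hr)/(\ki\delta)$. Define
\[
(\ell_*,\beta_*,\sigma_*)=
\begin{cases}
(\rho,\ 0,\ \lambda r), & \rho\ge\ki\quad\text{(Case I)},\\
\bigl(\rho(k-r)+\ki r,\ r(\ki-\rho),\ \ki r\bigr), & \rho<\ki,\ \Gamma\ge1\quad\text{(Case II)},\\
\bigl(\delta\rho+(h-1)r\delta,\ (h-1)r\delta,\ r(mk+h\delta)\bigr), & \rho<\ki,\ \Gamma<1\quad\text{(Case III)}.
\end{cases}
\]
Then $\ell_*\le n^2$. Let $b$ be the uniform profile at subpacketization $\ell_*$ with value $\beta_*$ on $[\ki]$ and $\sigma_*$ on $P$.

\begin{lemma}[{\cite[Theorem~1 and its proof, Remark~3, Section~4]{WH2}}]\label{lem:WH}
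Let $k<\rho$. The point $(\ki\beta_*,\rho\sigma_*)\,\ell/\ell_*$ is optimal for~\eqref{eq:LP}. We have $0\le\beta_*<\sigma_*<\ell_*$, and $\beta_*>0$ if $\rho<\ki$. If $\rho<\ki$, every optimal point satisfies the constraint $s=m$ with equality, and the optimal point is unique when $\Gamma>1$.
\end{lemma}

We also use the following standard facts.
\begin{enumerate}
\item[(F1)] A nonzero polynomial over $\F$ of degree less than $q$ in each variable does not vanish identically.
\item[(F2)] If a parity-check matrix is block triangular with respect to a partition of the layers, and its diagonal blocks define $[n,k]$ MDS array codes, then it defines an MDS array code. This is the basis of piggybacking~\cite{RSR}.
\item[(F3)] (Moore) If at most $a$ elements $g_j$ of an extension field $\K$ are independent over $\F$, then the vectors $(g_j,g_j^q,\dots,g_j^{q^{a-1}})$ are independent over $\K$.
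\item[(F4)] (Rado~\cite{Rado}) If finitely many subspaces $V_i$ satisfy $\dim\sum_{i\in B}V_i\ge|B|w$ for all $B$, then they contain $w$-dimensional subspaces whose sum is direct.
\end{enumerate}

\section{A Family of Counting Inequalities and the Exact Lower Bound}\label{sec:bounds}

In this section, we derive constraints on the individual read amounts and minimize the bandwidth over their integer solutions.

\subsection{A Family of Counting Inequalities}

\begin{definition}
A profile $d$ is \emph{feasible} if
\begin{equation}\label{eq:feas}
d(A)+d(B)\ge\ell|B|
\end{equation}
for every $S\subseteq[\lambda]$, every $\rho$-set $A\subseteq G_S\cup P$, and every $B\subseteq G_{[\lambda]\setminus S}$ with at most $r$ nodes in each group.
\end{definition}

These are cut-set inequalities. For stable linear codes they also follow from~\cite[Theorem~1]{GGCTK}.

\begin{lemma}\label{lem:count}
For every MDS convertible code there is a feasible profile with sum at most $R+W-\lambda r\ell$.
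\end{lemma}
\begin{proof}
Number the nodes so that the unchanged symbols of the $t$-th final codeword lie in $G_t$. Raise $d_i$ to $\ell$ at every retired node of $[\ki]$. This adds at most $W-\lambda r\ell$ to the sum. Such a node in $B$ contributes $\ell$ to both sides of~\eqref{eq:feas}, so we may assume that $B$ consists of unchanged nodes.

Fix the symbols outside $A\cup B$. Exactly $q^{\ell|B|}$ initial codewords take these values. Suppose that two of them send the same letters from $A\cup B$. Then they produce the same new symbols. For $t\notin S$, their $t$-th final codewords differ in at most $|B\cap G_t|\le r$ positions, and hence coincide. So the two initial codewords agree outside $A$, and they are equal. Therefore $q^{d(A)+d(B)}\ge q^{\ell|B|}$.
\end{proof}

For $A\subseteq[n]$, let $c(A)$ be the sum over $t$ of the $\min\{r,|A\cap G_t|\}$ largest values of $u_i$ on $A\cap G_t$. Put
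\[
c=c([n]),\qquad e=y-c,\qquad \xi_d(A)=d(A)+c(A)-c .
\]
Taking the worst $B$ in~\eqref{eq:feas} shows that feasibility means
\begin{equation}\label{eq:feas2}
d(A)\ge c-c(G_S)\qquad\text{for all $S$ and all $\rho$-sets }A\subseteq G_S\cup P.
\end{equation}
In each group, choose $r$ nodes with the smallest $d_i$ and call them the \emph{head}. The other $\kappa=k-r$ nodes form the \emph{tail}. Let $z_t$ be the sum of $d$ over the tail of $G_t$, and let $z=\sum_tz_t$. The heads have total $\lambda r\ell-c$, so
\begin{equation}\label{eq:cost}
x+y=\lambda r\ell+z+e.
\end{equation}

\begin{lemma}\label{lem:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $d$ is feasible.
\item[(b)] $\xi_d(A)\ge0$ for every $\rho$-set $A$.
\item[(c)] $d(J)\le e+r|S|\ell+d(Q)$ for every $S\subseteq[\lambda]$, every set $Q$ of tail nodes of $G_S$, and every $J\subseteq P$ with $|J|=r|S|+|Q|$.
\end{enumerate}
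\end{lemma}
\begin{proof}
Since $c(A)\le c(G_S)$ for $A\subseteq G_S\cup P$, (b) implies (a). Call a $\rho$-set \emph{reduced} if it consists of the heads in $G_S$, a set $Q$, and $P\setminus J$, with $S,Q,J$ as in (c). For such a set $A$, inequality~\eqref{eq:feas2}, the inequality in (c), and $\xi_d(A)\ge0$ are the same. So (a) implies (c).

It remains to turn any $\rho$-set $A$ into a reduced set without increasing $\xi_d(A)$. If $|A\cap G_t|<r$, each node of $A\cap G_t$ contributes $\ell$ to $d(A)+c(A)$. Replace these nodes by parity nodes outside $A$. There are enough of them because $|A|=|P|$, and each contributes at most $\ell$. If $|A\cap G_t|=p\ge r$, the group contributes $r\ell$ plus the $p-r$ largest values of $d_i$ on $A\cap G_t$. This is smallest when $A\cap G_t$ consists of the head and the $p-r$ tail nodes with the smallest $d_i$.
\end{proof}

\subsection{The Exact Lower Bound}

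Let $x$ and $\mu$ be integers with $0\le x\le\ki\ell$, and put
\[
\beta=\lfloor x/\ki\rfloor,\qquad N=\ki(\beta+1)-x .
\]
Call $(x,\mu)$ \emph{admissible} if $N/k\le\mu\le\min\{\lambda,N/r\}$. An admissible pair and an integer $0\le y\le\rho\ell$ define a \emph{normal profile}, as follows. Exactly $N$ nodes of $[\ki]$ have $d_i=\beta$, and the others have $d_i=\beta+1$. These $N$ nodes are spread as evenly as possible over $G_0,\dots,G_{\mu-1}$, with the larger shares first. The amount $y$ is spread as evenly as possible over $P$.

\begin{lemma}\label{lem:normal}
For every feasible profile there is a feasible normal profile with the same sum.
\end{lemma}
\begin{proof}
Call an integer vector \emph{balanced} if its entries differ by at most one. Among integer vectors of given length and total, the balanced one has the largest sum of its $a$ smallest entries and the smallest sum of its $a$ largest entries. For balanced vectors, both sums are nondecreasing in the total.

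Given a feasible $d$, put
\[
\beta=\Bigl\lfloor\frac z{\lambda\kappa}\Bigr\rfloor,\qquad \bar z=\sum_t\Bigl\lfloor\frac{z_t}\kappa\Bigr\rfloor,\qquad \nu=(\bar z-\lambda\beta)^+,\qquad\mu=\lambda-\nu .
\]
Then $0\le z-\kappa(\lambda\beta+\nu)<\mu\kappa$. Let $d'$ equal $\beta+1$ on the last $\nu$ groups and on $z-\kappa(\lambda\beta+\nu)$ tail nodes spread evenly over the first $\mu$ groups, with the smaller shares first. Let $d'$ equal $\beta$ on the rest of $[\ki]$. If $\beta=\ell$, no node receives $\beta+1$. By construction $z'=z$.

The heads of $d$ have total at most $r\bar z$, and those of $d'$ have total $r(\lambda\beta+\nu)\ge r\bar z$. Hence $c'\le c$. Spread $y'=e+c'$ evenly over $P$. Lemma~\ref{lem:equiv}(c) with $S=\varnothing$ gives $e\ge0$, so $0\le y'\le y$. The profile $d'$ is normal and $e'=e$. By~\eqref{eq:cost}, it has the same sum as $d$.

We claim that, for every $s$, the $s$ smallest $z'_t$ have sum at least that of the $s$ smallest $z_t$. If $1\le j\le\nu$, then $\bar z=\lambda\beta+\nu$, so the $j$ largest of the integers $\lfloor z_t/\kappa\rfloor$ have sum at least $j(\beta+1)$. The $j$ largest $z_t$ therefore have sum at least $j\kappa(\beta+1)$, which is the sum of the $j$ largest $z'_t$. This proves the claim for $s\ge\mu$. For $s<\mu$, it follows from the case $s=\mu$, because $(z'_0,\dots,z'_{\mu-1})$ is balanced.

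Now let $S',Q',J'$ be as in Lemma~\ref{lem:equiv}(c) for $d'$. Choose $S,Q,J$ of the same sizes for $d$: take the groups with the smallest $z_t$, their tail nodes with the smallest $d_i$, and the parity nodes with the largest $d_j$. The values of $d'$ on the tails of $G_{S'}$ are balanced, so the claim gives $d'(Q')\ge d(Q)$. Also $d'(J')\le d(J)$, since $d'$ is balanced on $P$ and $y'\le y$. Thus $d'$ satisfies (c).
\end{proof}

For an admissible pair and $s\in[\lambda]$, define
\begin{align*}
N_s&=\min\{s,\mu\}\lfloor N/\mu\rfloor+\min\{s,\,N\bmod\mu\},\\
C_s&=r\bigl((\lambda-s)(\ell-\beta-1)+(\mu-s)^+\bigr),\\
E_s&=C_s+N_s-\rho(\beta+1),
\end{align*}
and
\[
y_s(x,\mu)=
\begin{cases}
C_s, & C_s\le\rho\beta,\\
C_s+N_s, & C_s>\rho\beta,\ E_s\le0,\\
C_s+N_s+sk\lceil E_s/(\rho-sk)\rceil, & C_s>\rho\beta,\ E_s>0,\ sk<\rho,\\
\infty, & \text{otherwise}.
\end{cases}
\]

\begin{thm}\label{thm:lower}
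Let $r<k$, and let $\rho$ and $\ell$ be arbitrary positive integers. Define
\[
R^*(\ell)=\min\Bigl\{x+\max_{s\in[\lambda]}y_s(x,\mu)\ :\ (x,\mu)\text{ admissible},\ \max_{s\in[\lambda]}y_s(x,\mu)\le\rho\ell\Bigr\}.
\]
Then $R^*(\ell)$ is the least sum of a feasible profile. Every MDS convertible code satisfies
\[
R+W\ge R^*(\ell)+\lambda r\ell,
\]
and every stable one satisfies $R\ge R^*(\ell)$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:count} and~\ref{lem:normal}, it suffices to show that a normal profile is feasible exactly when $y\ge\max_sy_s$.

For a normal profile and given sizes $|S|=s$ and $|Q|$, the least value of $d(Q)$ in Lemma~\ref{lem:equiv}(c) occurs for $S=[s]$. So the profile is feasible exactly when~\eqref{eq:feas2} holds for the sets $S=[s]$. The case $s=\lambda$ is trivial, and for $s\in[\lambda]$ the right side of~\eqref{eq:feas2} is $C_s$.

For any profile, put $\rho_v=|\{j\in P:d_j\ge v\}|$. Counting layer by layer, the $\rho$ smallest values of $d$ on $G_S\cup P$ have sum
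\begin{equation}\label{eq:layers}
\sum_{v\ge1}\bigl(\rho_v-|\{i\in G_S:d_i<v\}|\bigr)^+ .
\end{equation}
For a normal profile and $S=[s]$, the subtracted term is $0$ for $v\le\beta$, is $N_s$ for $v=\beta+1$, and is $sk$ for $v>\beta+1$. Moreover $\rho_v=\min\{\rho,(y-(v-1)\rho)^+\}$.

Let $y$ increase one unit at a time. Each of the first $\rho\beta$ units adds one to~\eqref{eq:layers}. Among the next $\rho$ units, all except the first $N_s$ add one. In every later run of $\rho$ units, all except the first $sk$ add one. The sum therefore first reaches $C_s$ at $y=y_s$.
\end{proof}

\begin{remark}
For $(\lambda,k,r,\rho)=(4,6,1,8)$, which lies in Case~II, the formula gives the following values.
\[
\begin{array}{c|cccccccc}
\ell&1&2&3&4&5&6&7&8\\\hline
\RLP(\ell)&9&18&27&36&45&54&63&72\\
R^*(\ell)&19&24&31&39&48&60&68&72
\end{array}
\]
At $\ell=2$, the optimum reads one subsymbol from each parity node and from four of the six nodes of each group. Reading the unchanged nodes equally costs at least $28$.
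\end{remark}

\subsection{Comparison with the Linear Program}

Assume $k<\rho$. In~\eqref{eq:feas}, take $|S|=s$, let $A$ have $\min\{sk,\rho\}$ nodes in $G_S$, and let $B$ have $r$ nodes in every other group. The average over all such choices is~\eqref{eq:LP}.

Conversely, a uniform real vector that satisfies~\eqref{eq:LP} satisfies~\eqref{eq:feas}. Indeed, the worst set $A$ is either one of those just described or $P$, and in the latter case the constraint $s=0$ suffices. So $b$ is feasible, and rounding up $\ell b/\ell_*$ gives
\[
\RLP(\ell)\le R^*(\ell)<\RLP(\ell)+n .
\]

\begin{prop}\label{prop:equal}
Let $k<\rho$.
\begin{enumerate}
\item[(a)] If $\rho\ge\ki$, write $\lambda r\ell=\rho\sigma+\varepsilon$ with $\varepsilon\in[\rho]$. Then $R^*(\ell)=\RLP(\ell)$ if and only if $k\sigma+\min\{k,\varepsilon\}\le r\ell$, and in that case a profile with $x=0$ is optimal. For $\rho>\ki$, this holds for all $\ell\ge k\rho$.
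\item[(b)] If $\rho<\ki$, then $R^*(\ell)=\RLP(\ell)$ if and only if some optimal point of~\eqref{eq:LP} has $x/\ki$ and $y/\rho$ integral.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Here $\RLP(\ell)=\lambda r\ell$. By~\eqref{eq:cost}, equality requires $z=e=0$, that is, $x=0$ and $y=\lambda r\ell$. We may spread $y$ evenly. Lemma~\ref{lem:equiv}(c) then says that any $sk$ parity nodes send at most $sr\ell$ letters. The case $s=1$ is the stated condition, and it implies the others. If $\rho>\ki$ and $\ell\ge k\rho$, then $k\sigma+k\le r\ell-r\ell/\rho+k\le r\ell$.

(b) Such a point gives a feasible uniform profile. Conversely, let $d$ be feasible with sum $\RLP(\ell)$. By Lemma~\ref{lem:WH}, all the inequalities averaged for $s=m$ are equalities. That is,
\[
d(G_S)+d(J)+d(B)=hr\ell
\]
whenever $|S|=m$, $J\subseteq P$, $|J|=\delta$, and $B$ has $r$ nodes in each group outside $S$. Varying $J$ shows that $d$ is constant on $P$. Varying $B$ shows that it is constant on each group. Varying $S$ shows that the constants of the groups agree.
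\end{proof}

The next lemma uses a standard proximity argument from integer programming; compare~\cite{CGST}.

\begin{lemma}\label{lem:prox}
If $k<\rho$ and $\ell\ge\ell_*$, some feasible normal profile with sum $R^*(\ell)$ satisfies $|d_i-\ell b_i/\ell_*|\le3n^2$ for all $i$.
\end{lemma}
\begin{proof}
Put $\omega=\ell b/\ell_*$. Write an optimal normal profile as $d=p+\pi$, with $p$ uniform and integral and $\pi\in\{0,1\}^n$. Each of the constraints~\eqref{eq:feas} and $0\le d_i\le\ell$ is a lower bound on a linear form $f$ with coefficients in $\{0,\pm1\}$. Both $\omega$ and $\omega+\pi$ satisfy these constraints.

The lines $f=0$ cut the plane of uniform vectors into cones. Each cone is spanned by two integer vectors whose entries are at most $n$ in absolute value. So $p-\omega=\alpha_1v_1+\alpha_2v_2$ for two such vectors, where $\alpha_1,\alpha_2\ge0$ and no $f$ has opposite signs on $v_1$ and $v_2$.

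Suppose $\alpha_1\ge n+1$. If $f(v_1)<0$, then $f(\omega+v_1)\ge f(p)+n\ge f(d)$. Hence $\omega+v_1$ satisfies all constraints. Since $\omega$ is optimal among uniform real solutions, the entries of $v_1$ have nonnegative sum. If $f(v_1)>0$, then $f(d-v_1)\ge f(\omega+\pi)$. Hence $d-v_1$ is again a feasible normal profile of minimum sum. Repeating this, we reach $\alpha_1,\alpha_2<n+1$, and then $|d_i-\omega_i|\le2n(n+1)+1\le3n^2$.
\end{proof}

\section{Constructions Attaining the Lower Bound}\label{sec:constr}

\begin{thm}\label{thm:upper}
Let $r<k$. A stable linear MDS convertible code over $\F$ with read bandwidth $R^*(\ell)$ exists in each of the following cases:
\begin{enumerate}
\item[(i)] $q\ge\binom n\rho$;
\item[(ii)] $k<\rho$, $q\ge n$ and $\ell\ge Cn^{19}$, where $C$ is an absolute constant;
\item[(iii)] $k<\rho$, $\ell\ge3n^4\binom n\rho$, and either $\rho\ne\ki$ or $q\ge n^F$.
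\end{enumerate}
\end{thm}

We first set up notation common to the constructions. Put $D=\rho\ell-c$. The final code is MDS, so $K_B=0$ whenever $B\subseteq[\ki]$ has at most $r$ nodes in each group. Hence $\dim U_A/K_A\ge c(A)$ for all $A$, and
\begin{equation}\label{eq:KA}
\dim K_A\le D-\xi_d(A)\qquad\text{when }|A|=\rho .
\end{equation}

Call the final code, with its read subsymbols, \emph{matched} if $\dim U/K=c$. One example is the \emph{interleaved} code, which has a Reed--Solomon code in each layer, when node $i$ reads its first $d_i$ layers. Indeed, layer $v$ of $G_t$ contributes $\min\{r,|\{i\in G_t:d_i<v\}|\}$ to $\dim U/K$, and these numbers sum to $c$.

A \emph{separator} is a linear map $\Phi:K\to\F^D$ that is injective on $K_A$ for every $\rho$-set $A$. For a matched final code, $\ker\Phi$ has codimension at most $\rho\ell$ in $U$ and contains no nonzero word supported on $\rho$ nodes.

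\subsection{Large Fields and Every Subpacketization}

We treat the initial code as a simultaneous matrix completion problem, in the sense of Harvey, Karger and Murota~\cite{HKM}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
Let $d$ be any feasible profile, and use the interleaved final code. Note that $c\le y\le\rho\ell$. Let $H$ be a $\rho\ell\times n\ell$ matrix. On the unread columns, fix its first $c$ rows to be a matrix with kernel $K$. Let all other entries be indeterminates. Every specialization of $H$ satisfies $\ker H\cap U\subseteq K$.

For a $\rho$-set $A$, the determinant of the corresponding square submatrix $H_A$ is a nonzero polynomial. To see this, use~\eqref{eq:KA} to choose the last $D$ rows injective on $K_A$. The unread columns of $H_A$ are then independent, and the read columns can complete them to a basis.

The product of these determinants has degree at most $\binom{n-1}{\rho-1}<q$ in each indeterminate. By (F1), some specialization is the parity-check matrix of an MDS code $\ci$. Lemma~\ref{lem:conv} gives the conversion.
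\end{proof}

\subsection{Equal Reads from the Unchanged Nodes}\label{sec:explicit}

\begin{thm}\label{thm:explicit}
Let $q\ge n$, and let $d$ be a feasible profile with $d_i=\beta<\ell$ for all $i\in[\ki]$. A stable linear MDS convertible code over $\F$ with profile $d$ exists if one of the following holds:
\begin{enumerate}
\item[(a)] $y=\lambda r(\ell-\beta)$;
\item[(b)] $k$ divides $q-1$;
\item[(c)] the parameters are in Case~III, $\ell=\ell_*$ and $d=b$.
\end{enumerate}
In (a) and (b) the construction is explicit.
\end{thm}

Both codes are piggybacked codes~\cite{RSR}. In (b) we use the polynomial $X^k$, which is constant on cosets, as Tamo and Barg~\cite{TB} do. Wang and Hu~\cite{WH2} use the same device in Case~III, with a subgroup whose order grows with $\ell$. Here all layers share the same $n$ points.

Put $u=\ell-\beta$, and let node $i$ read its first $d_i$ layers. Let $\gamma$ be a primitive element of $\F$. In (a) and (c), put $\alpha_i=\gamma^i$ for $i\in[k]$ and $\zeta_t=\gamma^{tk}$. In (b), let $\alpha_0,\dots,\alpha_{k-1}$ be the $k$-th roots of unity and put $\zeta_t=\gamma^t$. The points $a_{tk+i}=\zeta_t\alpha_i$ are distinct. Extend them to distinct points $a_i$, $i\in[n]$, and extend the $\alpha_i$ to distinct points $\alpha_i$, $i\in[n^F]$.

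\subsubsection{The final code}

A \emph{cell} is a pair $(v,j)$ with $\beta<v\le\ell$ and $j\in[k]$. Its weight $\omega_{v,j}$ is the number of integers in $[\rho_v]$ that are congruent to $j$ modulo $k$. Weights are nonincreasing in $v$ and in $j$. Let $Y$ consist of the $ru$ heaviest cells, with ties broken in favor of smaller $v+j$. Then $Y=\{(v,j):j<\tau_v\}$ for a nonincreasing sequence $\tau_v$. We have
\begin{equation}\label{eq:weights}
\sum_{v\le\beta}\rho_v+\sum_{(v,j)\in Y}\omega_{v,j}\ge\lambda ru .
\end{equation}
Indeed, if $s$ is the least weight in $Y$, the second sum equals $sru+\sum_{v>\beta}(\rho_v-sk)^+$. So~\eqref{eq:weights} is clear for $s\ge\lambda$, and for $s<\lambda$ it follows from~\eqref{eq:feas2} and~\eqref{eq:layers}.

Start with the parity checks $\sum_{i\in[n^F]}\alpha_i^jx_{i,v}$ for $j\in[r]$ and $1\le v\le\ell$. Put $p_{v,j}=\sum_{i\in[k]}\alpha_i^jx_{i,v}$. Since $|Y|=ru$, we can pair the cells $(v,j)\in Y$ with $j\ge r$ and the cells $(v',j')\notin Y$ with $j'<r$. In each pair $\tau_v>r>\tau_{v'}$, so $v<v'$. Add $p_{v,j}$ to the check indexed by $(v',j')$. By (F2), the resulting code $\cf$ is MDS.

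The space $K_{G_t}$ is cut out by one functional for each cell $(v,j)\in Y$. This functional is $p_{v,j}$ if $j<r$, and $p_{v,j}+p_{v',j'}$ otherwise. Let $\mathcal F_v$ be the span of the functionals of the cells in layer $v$, over all groups, with $\mathcal F_v=0$ for $v\le\beta$. An element of $\mathcal F_v$ is determined by its part in layer $v$, which we call its \emph{leading part}. The rest of it lies in later layers. The space $\mathcal F=\bigoplus_v\mathcal F_v$ has dimension $\lambda ru=c$, so $\cf$ is matched.

\subsubsection{The initial code}

Let $\Pi_v(X)=\prod_{j\in P,\,d_j<v}(X-a_j)$, which has degree $\rho-\rho_v$. In layer $v$, take the space $\mathcal E_v$ of generalized Reed--Solomon checks
\[
\sum_{i\in[\ki]}\frac{f(a_i)}{\Pi_v(a_i)}\,x_{i,v}+\sum_{j\in P}f(a_j)\,x_{j,v},\qquad\deg f<\rho .
\]
Let $\mathcal Z_v\subseteq\mathcal E_v$ consist of the checks whose restriction to $U$ is the leading part of an element of $\mathcal F_v$. Let $\pi_v:\mathcal Z_v\to\mathcal F_v$ send each such check to that element. We claim that
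\begin{equation}\label{eq:supply}
\sum_v\dim\mathcal Z_v\ge\dim\mathcal F .
\end{equation}

The check with $f=\Pi_vX^j$, $j<\rho_v$, vanishes on the unread parity nodes. Its coefficients on $G_t$ are $\zeta_t^j\alpha_i^j$. For $v\le\beta$, all these checks lie in $\mathcal Z_v$.

In (a), the inequality for $|S|=1$ in~\eqref{eq:feas2} and~\eqref{eq:layers} gives $\sum_{v>\beta}\min\{k,\rho_v\}\le y-(\lambda-1)ru=ru$. So $Y$ contains every cell of positive weight, and $\tau_v\ge\min\{k,\rho_v\}$. All the checks above then lie in $\mathcal Z_v$, and there are $y=\lambda ru$ of them.

In (b), the check lies in $\mathcal Z_v$ whenever $(j\bmod k)<\tau_v$. So~\eqref{eq:supply} follows from~\eqref{eq:weights}.

In (c), we modify the choice of checks. Put $w=\sigma_*-\beta_*=r\rho$, so that $ru=\delta w$ and $\rho\beta=(h-1)\delta w$. Then $\tau_v=\delta$ for $\beta<v\le\sigma_*$, and $\tau_v=0$ for $v>\sigma_*$. Treat these $w$ layers as one layer over $\K=\mathbb F_{q^w}$. The checks on this layer that restrict to leading parts form a $\K$-space $\mathcal R\subseteq\K^n$. It is the direct sum of $\K^P$ and a Reed--Solomon code of dimension $\delta$ on each group. The projection of $\mathcal R$ to a $\rho$-set $A$ has dimension
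\[
|A\cap P|+\sum_t\min\{\delta,|A\cap G_t|\}\ge(m+1)\delta .
\]
This is clear if $A$ has at least $\delta$ nodes in each of $m+1$ groups. Otherwise the dimension is at least $\rho-m(k-\delta)=(m+1)\delta$.

Consider a $\rho\times n$ matrix whose first $(m+1)\delta$ rows range over $\mathcal R$ and whose other rows are free. Each maximal minor is a nonzero polynomial of degree at most one in each parameter. Since $|\K|\ge n^\rho>\binom n\rho$, (F1) gives such a matrix with all maximal minors nonzero. Use its row space as the checks of the merged layer. Then $\sum_v\dim\mathcal Z_v\ge\rho\beta+(m+1)\delta w=\lambda ru$, which is~\eqref{eq:supply}.

We now add piggybacks, in the same way in all three cases. If $\pi_v$ is not injective, layer $v$ has fewer than $\rho$ unread nodes. If $\pi_{v'}$ is not surjective, layer $v'$ has more than $\rho$ unread nodes. The number of unread nodes is nondecreasing in the layer, so $v<v'$. By~\eqref{eq:supply}, the kernels of the $\pi_v$ have total dimension at least that of the cokernels. By mapping the kernels onto complements of the images, we obtain a surjection $\pi:\bigoplus_v\mathcal Z_v\to\mathcal F$ with
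\[
\pi(g)-\pi_v(g)\in\bigoplus_{v'>v}\mathcal F_{v'}\qquad\text{for }g\in\mathcal Z_v .
\]
Extend a basis of each $\mathcal Z_v$ to a basis of $\mathcal E_v$. To each basis check $g$ of $\mathcal Z_v$, add $\pi(g)-g|_U$, which involves only unread subsymbols of later layers. By (F2), the resulting checks define an MDS code $\ci$.

\subsubsection{Conversion and field size}

Every word of $\ci\cap U$ is annihilated by the image of $\pi$, which is $\mathcal F$. So it lies in $K$, and Lemma~\ref{lem:conv} completes the proof of Theorem~\ref{thm:explicit}.\qed

\begin{cor}\label{cor:linear}
Let $r<k<\rho$ and $q\ge n$. The bound $\RLP(\ell)$ is attained over $\F$ whenever $\ell_*$ divides $\ell$. If $\rho\ge\ki$, or $\Gamma>1$, or $k$ divides $q-1$, then it is attained by an explicit code over $\F$ at every $\ell$ for which $R^*(\ell)=\RLP(\ell)$.
\end{cor}
\begin{proof}
In Cases~I and~II we have $\rho\sigma_*=\lambda r(\ell_*-\beta_*)$. So Theorem~\ref{thm:explicit}(a) or (c) applies to $b$, and direct sums give all multiples of $\ell_*$. For the second statement, apply Theorem~\ref{thm:explicit}(a) or (b) to the profiles of Proposition~\ref{prop:equal}. When $\rho<\ki$ and $\Gamma>1$, that profile is proportional to $b$ by Lemma~\ref{lem:WH}, so (a) applies.
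\end{proof}

We call the code just constructed for $b$ the \emph{base code}. It has the following properties.
\begin{enumerate}
\item[(B1)] Its final code is matched, and is the direct sum of a code on the first $\beta_*$ layers and a code on the remaining layers.
\item[(B2)] It has a separator. Indeed, $K/(\ci\cap U)$ has dimension at most $\rho\ell_*-c$, and the quotient map is injective on each $K_A$ with $|A|=\rho$.
\item[(B3)] The space $U$ lies in the last $\ell_*-\beta_*$ layers. The checks of these layers define an MDS code $\mathcal C'$ on them, and $\mathcal C'\cap K$ has codimension at most $\rho\beta_*$ in $\mathcal C'\cap U$. This is because $\ci$ has only $\rho\beta_*$ further checks.
\item[(B4)] If $\rho=\ki$, then $\tau_v=k$ for $v\le\sigma_*$ and $\tau_v=0$ otherwise. So a word of $U$ lies in $K$ exactly when its first $\sigma_*$ layers equal a fixed linear function of its other layers.
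\end{enumerate}

\subsection{The Exact Optimum over Fields of Linear Size}

We prove Theorem~\ref{thm:upper}(ii). For $\rho>\ki$ it follows from Proposition~\ref{prop:equal}(a) and Corollary~\ref{cor:linear}, so let $k<\rho\le\ki$. We split an optimal profile into a small irregular part and many copies of $b$. Some copies help to build a separator for the irregular part. The others provide room to extend its kernel to an MDS code.

Let $d$ be given by Lemma~\ref{lem:prox}. Choose $\ell_0\equiv\ell\pmod{\ell_*}$ with $10n^5\le\ell_0\le11n^5$, and put
\[
M_1=n(\ell_0+1),\quad \ell_1=\ell_0+M_1\ell_*,\quad M_2=(\ell-\ell_1)/\ell_*,\quad d^0=d-(M_1+M_2)b .
\]
Since $\ell_1=O(n^8)$, we have $M_2\ge n\ell_1^2$ when $C$ is large enough. With $\theta=\ell_0/\ell_*\ge10n^3$,
\begin{equation}\label{eq:close}
|d^0_i-\theta b_i|\le3n^2 .
\end{equation}
Also $d^0_i=d_i\ge0$ wherever $b_i=0$. So $d^0$ is a profile at subpacketization $\ell_0$, though it need not be feasible. Superscripts $0$ and $*$ refer to $d^0$ and $b$. Since $b$ is uniform, the quantities $c$, $D$ and $\xi(A)$ are additive in this decomposition. By~\eqref{eq:close}, $|D^0-\theta D^*|\le3n^3$. As $D^*\ge\rho(\ell_*-\sigma_*)\ge1$, this gives $D^0>0$.

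Call a $\rho$-set $A$ \emph{tight} if $\xi_b(A)=0$. For a tight set, $\xi_{d^0}(A)=\xi_d(A)\ge0$. So~\eqref{eq:KA} gives
\begin{equation}\label{eq:tight}
\dim K^0_A\le D^0 ,
\end{equation}
whichever MDS final code each group uses for $d^0$. Call $A$ a \emph{block set} if it is a union of whole groups and parity nodes. In this subsection, $u=\ell_*-\beta_*$ and $w=\sigma_*-\beta_*$, so $0<w<u$.

\begin{lemma}\label{lem:tight}
Suppose that some tight set is not a block set. Then $\rho<\ki$, $r<\delta<k$ and $\rho\beta_*=(h-1)ru$. Moreover, every tight set either lies in $m+1$ groups or consists of $m$ groups and $\delta$ parity nodes.
\end{lemma}
\begin{proof}
For every $\rho$-set $A$,
\[
\xi_b(A)=\rho\beta_*+w|A\cap P|-u\sum_t(r-|A\cap G_t|)^+\ge0 .
\]
Let $A$ be tight. If $1\le|A\cap G_t|\le r$, exchanging a node of $A\cap G_t$ for a parity node would lower $\xi_b$ by $u-w$. If $r<|A\cap G_t|<k$ and $A$ meets $P$, the opposite exchange would lower it by $w$. So a tight set that is not a block set avoids $P$, and has more than $r$ nodes in each of the $s$ groups that it meets.

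Such a set forces $\rho<\ki$, $s\ge m+1$ and $\rho\beta_*=(\lambda-s)ru$. Inequality~\eqref{eq:feas2} with $|S|=m+1$ gives $\rho\beta_*\ge(h-1)ru$. Hence $s=m+1$, equality holds, and $\delta<k$. A block set with $s\le m$ groups now has
\[
\xi_b=(\delta w-ru)+(m-s)(kw-ru).
\]
The case $s=m$ gives $\delta w\ge ru$, so $\delta>r$ and $kw>ru$. Thus no block set with $s<m$ is tight.
\end{proof}

\subsubsection{The final code}

We choose a matched final code for $d^0$, together with a linear map $\Phi^0:K^0\to\F^{D^0}$ that is injective on $K^0_A$ for every tight set $A$.

\emph{Suppose first that all tight sets are block sets.} Use the interleaved code on $\ell_0$ layers, and let $\cf$ be its direct sum with $M_1+M_2$ copies of the base final code. Assign distinct points of $\F$ to the $\lambda+\rho$ summands $K^0_{G_t}$ and $U^0_j$, $j\in P$, of $K^0$. Identify a summand of dimension $g$ at the point $a$ with $\{\phi/(X-a)^g:\deg\phi<g\}$. Then $K^0$ is a space of proper rational functions. Let $\Phi^0$ list the coefficients of $X^{-1},\dots,X^{-D^0}$ in the expansion at infinity. For a tight set $A$, the functions in $K^0_A$ have a denominator of degree at most $D^0$, by~\eqref{eq:tight}. So $\Phi^0$ is injective on them.

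\emph{Suppose now that Lemma~\ref{lem:tight} applies.} Let $\bar u_t$ be the largest $u^0_i$ on $G_t$. Since $d$ is normal, at least $r$ nodes of $G_t$ attain $\bar u_t$, and the others have $u^0_i=\bar u_t-1$. Let $\mathcal C_t$ encode a polynomial of degree less than $k\bar u_t$ by its first $\bar u_t$ Taylor coefficients at the points $a_i$, $i\in G_t$, and at $r$ further points. This is an $[n^F,k,\bar u_t]$ MDS array code. A node with $u^0_i=\bar u_t-1$ reads its constant coefficient, and the other nodes read nothing from $\mathcal C_t$.

Let $\cf$ be the direct sum of all the codes $\mathcal C_t$, the last $u$ layers of $M_1+M_2$ copies of the base final code, and enough Reed--Solomon layers to reach $\ell$. There is room for this, by (B1) and because $\sum_t\bar u_t\le\lambda\ell_0\le M_1\beta_*$. Group $t$ reads the Reed--Solomon layers and all $\mathcal C_{t'}$ with $t'\ne t$ in full. Thus all groups use the same final code, and node $i$ reads $d_i$ subsymbols.

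The space $K^0_{G_t}$ consists of the products of one fixed polynomial with the polynomials $\phi'_t$ of degree less than $\epsilon_t=u^0(G_t)-r\bar u_t$. So the code is matched. Node $i\in G_t$ is zero exactly when $(X-a_i)^{u^0_i}$ divides $\phi'_t$. Put
\[
\epsilon=\max_t\epsilon_t,\qquad g_t=\epsilon-\epsilon_t,\qquad\phi_t=(X-a_{tk})^{g_t}\phi'_t,\qquad\eta=(m+1)\epsilon-D^0 .
\]
The number $\epsilon_t$ is the sum of $u^0_i$ over the tail of $G_t$. Hence $g_t\le k$ and $|\epsilon-\theta\kappa u|\le3n^2k$. Lemma~\ref{lem:tight} gives $D^*=(\rho-(m+1)r)u$. So $\eta$ and $\epsilon-\eta$ are within $6n^3$ of $\theta u(k-\delta)$ and $\theta u(\delta-r)$, respectively. Consequently
\[
\sum_tg_t\le n\le\eta\le\epsilon .
\]

Identify $U^0_P$ with the rational functions $f=\sum_{j\in P}f_j/(X-a_j)^{u^0_j}$, where $\deg f_j<u^0_j$. Since $\sum_tg_t\le\eta$, there is a linear map $\Theta:U^0_P\to\F[X]_{<\epsilon}$ with two properties. First, the top $\epsilon-\eta$ coefficients of $\Theta f$ are the coefficients of $X^{-1},\dots,X^{-(\epsilon-\eta)}$ in $f$. Second, $\Theta f\equiv f$ modulo $(X-a_{tk})^{g_t}$ for every $t$.

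Choose vectors $\bh_0,\dots,\bh_{\lambda-1},\bh_P,\bh_\infty\in\F^{m+1}$, any $m+1$ of which are independent. Vandermonde vectors will do, as $q\ge\lambda+2$. Define
\[
\Phi^0\bigl((\phi_t)_t,f\bigr)=\sum_t\phi_t\bh_t+(\Theta f)\bh_P\quad\text{in}\quad\bigl(\F[X]_{<\epsilon}\bigr)^{m+1}\big/\,\F[X]_{<\eta}\,\bh_\infty .
\]
The target has dimension $D^0$. Let $A$ be tight, and take an element of $K^0_A\cap\ker\Phi^0$. By Lemma~\ref{lem:tight}, the sum involves only $m+1$ of the vectors, and it equals $\psi\bh_\infty$ with $\deg\psi<\eta$. Each of its $m+1$ coefficients is therefore $\psi$ times a nonzero scalar. We show that $\psi=0$.

If $A\subseteq G_S$ with $|S|=m+1$, then $\psi$ is divisible by a polynomial of degree $\sum_{t\in S}g_t+u^0(G_S\setminus A)$. This degree is at least $\eta$, because~\eqref{eq:tight} gives
\[
D^0\ge\dim K^0_A\ge\sum_{t\in S}(\epsilon-g_t)-u^0(G_S\setminus A).
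\]
So $\psi=0$.

If $A=G_S\cup J$ with $|S|=m$ and $J\subseteq P$, write $f$ over its common denominator of degree $u^0(J)$. Since $\deg\Theta f<\eta$, the numerator has degree less than $u^0(J)-(\epsilon-\eta)$. By~\eqref{eq:tight}, this number is at most $\sum_{t\in S}g_t$. But $\prod_{t\in S}(X-a_{tk})^{g_t}$ divides $\psi$, hence $\Theta f$, and hence the numerator. So $f=0$ and $\psi=0$.

\subsubsection{A separator for the irregular part}

Write $U=U^1\oplus U^2$ and $K=K^1\oplus K^2$. The first summands come from $d^0$ and $M_1$ copies of $b$, and the second from the other $M_2$ copies. Write $K^1=K^0\oplus K'$, and let $\Phi':K'\to\F^{M_1D^*}$ be the direct sum of the separators in (B2). For a uniformly random linear map $\Omega:K^0\to\F^{M_1D^*}$, put
\[
\Phi^1(\bx^0,\bx')=(\Phi^0\bx^0,\ \Omega\bx^0+\Phi'\bx').
\]
This map is injective on $K^1_A$ for every tight $A$.

If $A$ is not tight, then $\Phi'(K'_A)$ has codimension at least $M_1$, by~\eqref{eq:KA}. Injectivity on $K^1_A$ can fail only if $\Omega$ maps a nonzero vector of $K^0$ into this subspace. That has probability less than $q^{n\ell_0-M_1}=q^{-n}$. There are at most $2^n$ sets $A$, so some $\Omega$ makes $\Phi^1$ a separator. Let $Z=\ker\Phi^1\subseteq K^1$. Then $\dim U^1/Z\le\rho\ell_1$.

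\subsubsection{The initial code and the conversion}

The next lemma uses the parity checks of Gabidulin codes~\cite{Gab}.

\begin{lemma}\label{lem:embed}
Let $q\ge n$ and $L\ge n\ell_1^2$. Let $Z\subseteq(\F^{\ell_1})^n$ be a subspace with no nonzero word supported on $\rho$ nodes. Then there are a parity-check matrix $H$ of an $[n,n-\rho,L]$ MDS array code and a linear injection $\iota:(\F^{\ell_1})^n\to(\F^L)^n$, acting node by node, such that $\ker H\iota=Z$. Moreover, if $|B|<\rho$, the image of $H\iota$ meets the column space of $H_B$ in dimension at most $|B|\ell_1$.
\end{lemma}
\begin{proof}
Identify $(\F^{\ell_1})^n/Z$ with a field $\K$ of degree at most $n\ell_1$ over $\F$. Let $g_{i,v}\in\K$ be the class of the unit vector at node $i$ and layer $v$. Put $\mathbf v(g)=(g^{q^j})_{j\in[\rho\ell_1]}$. The elements $g_{i,v}$ of any $\rho$ nodes are independent over $\F$. By (F3), the columns $\mathbf v(g_{i,v})$ define an MDS array code in $(\K^{\ell_1})^n$.

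Let $\iota$ be induced by $\F\subseteq\K$. Then $H\iota\bx=\mathbf v(g)$, where $g$ is the class of $\bx$, so $\ker H\iota=Z$. If $|B|<\rho$ and $\mathbf v(g)$ lies in the span of the columns of $B$, then (F3) puts $g$ in the $\F$-span of the $g_{i,v}$ with $i\in B$. Finally, view the code over $\F$ and append Reed--Solomon layers to reach $L$.
\end{proof}

We regard $U^1$ as a subspace of $(\F^{\ell_1})^n$ and apply the lemma to $Z$. Take $L=\ell_1+M_2\beta_*$ if $\rho<\ki$, and $L=\ell_1+M_2\sigma_*$ if $\rho=\ki$. The initial code has the form
\[
\ci=\{(\bx_1,\bx_2):\ \bx_2\in\mathcal C',\ H\bx_1=\Psi\bx_2\},
\]
where $\mathcal C'$ is an $[n,\ki,\ell-L]$ MDS array code and $\Psi$ is linear. It is MDS by (F2). It suffices to embed $U$ into the ambient space, node by node, so that $\ci\cap U\subseteq K$. A change of basis in each node then puts $U$ in the prescribed unread coordinates.

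Suppose $\rho<\ki$. Let $\mathcal C'$ be the direct sum of $M_2$ copies of the code in (B3), whose ambient space contains $U^2$. Embed $U^1$ by $\iota$. The space $H\iota U^1$ has codimension at least $\rho M_2\beta_*$ in $\F^{\rho L}$. By (B3), we can choose $\Psi$ with image in a complement of $H\iota U^1$ and with $\ker\Psi\cap\mathcal C'\cap U^2\subseteq K^2$. For a word of $\ci\cap U$, both sides of $H\bx_1=\Psi\bx_2$ must vanish. So the word lies in $Z\oplus K^2\subseteq K$.

Suppose $\rho=\ki$. By (B4), $U^2=U^{\rm a}\oplus U^{\rm b}$, where $U^{\rm a}$ has dimension $L-\ell_1$ at each node of $[\ki]$ and is zero on $P$, and $U^{\rm b}$ lies in $\ell-L$ layers. Also $K^2=\{\bx^{\rm a}=\Xi\bx^{\rm b}\}$ for a linear map $\Xi$. Modulo $H\iota U^1$, the columns of $H_B$ span a space of dimension at least $|B|(L-\ell_1)$ for every $B\subseteq[\ki]$. For $|B|<\rho$ this follows from Lemma~\ref{lem:embed}, and for $|B|=\rho$ from $\dim H\iota U^1\le\rho\ell_1$.

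By (F4), there is a node-by-node map $\iota':U^{\rm a}\to(\F^L)^n$ such that $H\iota'$ is injective and its image meets $H\iota U^1$ trivially. Embed $U^1\oplus U^{\rm a}$ by $\iota+\iota'$. Let $\mathcal C'$ be interleaved, and let $\Psi$ extend $H\iota'\Xi$. A word $(\bx^1,\bx^{\rm a},\bx^{\rm b})$ of $\ci\cap U$ satisfies
\[
H\iota\bx^1+H\iota'(\bx^{\rm a}-\Xi\bx^{\rm b})=0 .
\]
Both terms vanish, so the word lies in $Z\oplus K^2\subseteq K$.

In both cases, Lemma~\ref{lem:conv} gives a conversion with profile $d$. This proves Theorem~\ref{thm:upper}(ii).\qed

\subsection{The Exact Optimum over Every Field}

Over small fields, (F1) is of no use, and simultaneous matrix completion is NP-hard in general~\cite{HKY}. The following lemma shows that completion is possible over any field when the conditions are pairwise far apart. It includes a statement on common complements of subspaces, whose behavior over large fields is studied in~\cite{GR}.

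\begin{lemma}\label{lem:simul}
Let $n\ge2$, $M\le2^n$ and $\Lambda=2Mn^2$. Let $d_0,\dots,d_{n-1}$ be nonnegative integers. For $j\in[M]$, let $A_j\subseteq[n]$, and let $V_j$ be a subspace of a finite-dimensional $\F$-space $V$. Suppose that
\[
\dim V_j\le d(A_j),\qquad\dim(V_j\cap V_{j'})\le d(A_j\cup A_{j'})-\Lambda\quad(j\ne j').
\]
Then there are linear maps $\phi_i:V\to\F^{d_i}$ such that $(\phi_i)_{i\in A_j}$ is injective on $V_j$ for every $j$.
\end{lemma}
\begin{proof}
Put $d''_i=\min\{d_i,n+1\}$ and $d'_i=d_i-d''_i$. Choose linear maps $\phi'_i:V\to\F^{d'_i}$ independently and uniformly. Let $V'_j$ be the common kernel in $V_j$ of the $\phi'_i$ with $i\in A_j$. We show that, with positive probability, $\dim V'_j\le d''(A_j)$ for all $j$ and the sum of the $V'_j$ is direct. We can then define maps $\phi''_i:V\to\F^{d''_i}$ on each $V'_j$ separately, so that $(\phi''_i)_{i\in A_j}$ is injective on $V'_j$. The maps $\phi_i=(\phi'_i,\phi''_i)$ prove the lemma.

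The dimension bound is trivial if $d'(A_j)=0$. Otherwise $d''(A_j)\ge n+1$. Append random columns to the matrix of $(\phi'_i)_{i\in A_j}$ on $V_j$, to obtain a uniform $d'(A_j)\times d(A_j)$ matrix. The bound holds if this matrix has full row rank, which fails with probability less than $q^{-d''(A_j)}$. So the bound fails for some $j$ with probability less than $Mq^{-n-1}\le1/2$.

If the sum is not direct, take a relation with the fewest terms. After relabeling, it reads $v_1+\dots+v_p=0$, where $p\ge2$, $v_j\in V'_j$, and any $p-1$ of the $v_j$ are independent. Fix the index set, and count such tuples with $v_j\in V_j$. Choosing $v_3,\dots,v_p$ first leaves at most $|V_1\cap V_2|$ choices for $(v_1,v_2)$. So there are at most
\[
q^{\,d(A_1\cup A_2)-\Lambda+\sum_{j\ge3}d(A_j)}
\]
tuples. For a tuple to have all $v_j\in V'_j$, the map $\phi'_i$ must kill every $v_j$ with $j\ge3$ and $i\in A_j$. If $i\in A_1\cup A_2$, it must also kill a specified one of $v_1,v_2$. These vectors are independent, so the probability is at most
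\[
q^{-d'(A_1\cup A_2)-\sum_{j\ge3}d'(A_j)} .
\]
Summing over tuples and index sets, the sum fails to be direct with probability at most $2^Mq^{(M-1)n(n+1)-\Lambda}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(iii)]
Put $M=\binom n\rho$ and $\Lambda=2Mn^2$. If $\rho\le\ki$, take $d$ from Lemma~\ref{lem:prox}. If $\rho>\ki$, take the optimal normal profile with $x=0$ from Proposition~\ref{prop:equal}(a), which satisfies the same estimate. We have $\ell/\ell_*-3n^2\ge\Lambda$. So $u_i\ge\Lambda$ for all $i$, and $d_i\ge\Lambda$ for all $i\in P$. If $\rho<\ki$, then $d_i\ge\Lambda$ for all $i$. In every case, any $\rho+1$ nodes include one with $d_i\ge\Lambda$.

\emph{The final code.} For $\rho=\ki$, use the interleaved code, which exists because $q\ge n^F$. For $\rho>\ki$, use a Reed--Solomon code over $\mathbb F_{q^\ell}$, which is matched because $x=0$.

For $\rho<\ki$, let $\beta$ and $\mu$ be the parameters of the normal profile $d$. Take the direct sum of four Reed--Solomon codes over the extensions of degrees
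\[
\ell-\beta-n-1,\qquad n,\qquad n+1,\qquad\beta-n .
\]
Each degree is at least $n$, so these codes exist. The first $\mu$ groups read the second and fourth summands, and each of their nodes with $d_i=\beta+1$ reads one more subsymbol. The other groups read the third and fourth summands. The summands of $G_t$ that are not read in full have $c(G_t)$ parity subsymbols in total. So the code is matched.

\emph{The initial code.} Let $A\ne A'$ be $\rho$-sets. Choose a $(\rho-1)$-set $B\supseteq A\cap A'$ and a parity node $j\notin B$. Then $K_{B\cup\{j\}}=K_B\oplus U_j$, so~\eqref{eq:KA} gives
\[
\dim(K_A\cap K_{A'})\le\dim K_B\le D-\Lambda .
\]
Lemma~\ref{lem:simul}, applied to the spaces $K_A$ with a single map into $\F^D$, yields a separator $\Phi$. Choose $H_U:U\to\F^{\rho\ell}$ with kernel $\ker\Phi$. It gives the unread columns of the parity-check matrix $H$.

Let $V$ be the dual of $\F^{\rho\ell}$, and let $V_A\subseteq V$ be the annihilator of $H_U(U_A)$. Since $H_U$ is injective on $U_A$, we have $\dim V_A=d(A)$. For $A\ne A'$, choose a $\rho$-set $B\subseteq A\cup A'$ that omits a node of $A\cup A'$ with $d_i\ge\Lambda$. Then $V_A\cap V_{A'}\subseteq V_B$, and $d(B)\le d(A\cup A')-\Lambda$. So Lemma~\ref{lem:simul} applies again.

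Each resulting map $\phi_i$ is given by $d_i$ vectors of $\F^{\rho\ell}$, which we take as the read columns of node $i$. No nonzero functional annihilates all columns of $H_A$. Hence $\ci=\ker H$ is MDS, and $\ci\cap U=\ker\Phi\subseteq K$. Lemma~\ref{lem:conv} gives the conversion.
\end{proof}

Some condition on $q$ is necessary when $\rho=\ki$.

\begin{prop}\label{prop:binary}
Let $(\lambda,k,r,\rho)=(2,5,3,10)$ and $\ell\equiv4\pmod5$. Then $R^*(\ell)=6\ell+2$, but every stable linear MDS convertible code over $\mathbb F_2$ that reads subsymbols has $R\ge6\ell+3$.
\end{prop}
\begin{proof}
Write $3\ell=5\sigma+2$. Consider the normal profile that is $0$ on $G_0$, is $1$ on $G_1$, and has $y=6\ell-3=10\sigma+1$. It satisfies~\eqref{eq:feas2} and has sum $6\ell+2$.

Let $d$ be any feasible profile with sum at most $6\ell+2$, so that $z+e\le2$. Let $g$ be the total of $d$ over the heads. Then $y=10\sigma+4+e-g$. If $g=0$, the five largest parity reads have sum at least $5\sigma+\min\{5,4+e\}$. Lemma~\ref{lem:equiv}(c) then gives $z_t\ge\min\{3-e,2\}$ for both groups, contradicting $z+e\le2$.

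So $g>0$, and some group $G_t$ has both tail entries positive. Hence $z=2$, $e=0$, the other group is not read, and $G_t$ sends one subsymbol from each of $g+2\le5$ nodes. In particular $R^*(\ell)=6\ell+2$. Lemma~\ref{lem:equiv}(c) for the other group gives $5\sigma+4-g\le3\ell$, so $g\in\{2,3\}$.

Suppose that a binary linear code has this profile. The words of $\ci\cap U$ project onto a subspace of codimension at most $y$ in $U_{[\ki]}$. So Lemma~\ref{lem:conv} gives $\dim U/K\le y=c$, and therefore $\dim U_{G_t}/K_{G_t}=3\ell-g$. Thus a $g$-dimensional space of combinations of the new subsymbols of group $t$ depends only on its $g+2$ read subsymbols. The final code is MDS, so each nonzero combination involves at least three of the five nodes of $G_t$. We obtain a binary $[4,2,3]$ or $[5,3,3]$ scalar code, where the last entry is the minimum distance. Neither exists.
\end{proof}

\section{Conclusion}\label{sec:concl}

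We determined the minimum bandwidth of split conversion between MDS array codes with $r^F<k^F$ at every subpacketization. The lower bound comes from counting inequalities on the individual read amounts, together with a normal form for their optimal integer solutions. It is attained over every sufficiently large field.

For $r^F<k^F<r^I$, every field with $q\ge n^I$ attains the bound of Wang and Hu at their subpacketizations, and attains the exact optimum at all subpacketizations above a polynomial in $n^I$. If also $r^I\ne k^I$, the optimum is the same over all finite fields once $\ell$ is large.

Two questions remain. The first is whether $q\ge n^I$ suffices to attain $R^*(\ell)$ for every $\ell$, preferably by explicit codes; we made no attempt to optimize the exponent in Theorem~\ref{thm:upper}(ii). The second is whether the threshold in Theorem~\ref{thm:upper}(iii), which is polynomial in $n^I$ for fixed $r^I$, can be made polynomial for all $r^I$.

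\end{document}
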